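\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The degree of symmetry of products of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S15, 57S25}
\keywords{degree of symmetry, product manifolds, compact Lie groups}

\begin{abstract}
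Let \(M\) be a closed smooth manifold which is homotopy equivalent to a product of closed connected manifolds of dimensions \(m_1,\dots,m_k\).
We prove that a compact Lie group which acts smoothly and effectively on \(M\) has dimension at most \(\sum m_i(m_i+1)/2\), and that equality forces the action to be transitive.
The bound is sharp for all \(k\) and all \(m_i\).
For two factors and \(\dim M\geq 19\) it was obtained by Ku, Mann, Sicks and Su in 1969.
It follows that no Riemannian metric on a product of spheres has an isometry group of larger dimension than the product of the round metrics.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{degree of symmetry} \(N(M)\) of a closed connected smooth manifold \(M\) is the largest dimension of a compact Lie group which acts smoothly and effectively on \(M\).
Equivalently, it is the largest dimension of the isometry group of a Riemannian metric on \(M\).
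If \(\dim M=m\), then \(N(M)\leq m(m+1)/2\), with equality only for \(S^m\) and \(\R P^m\) \cite{Eis}.

In this article we determine the corresponding bound for products.
Ku, Mann, Sicks and Su \cite{KMSS} proved that
\begin{equation*}
  N(M_1\times M_2)\leq \frac{m_1(m_1+1)}{2}+\frac{m_2(m_2+1)}{2},\qquad m_i=\dim M_i,
\end{equation*}
if \(m_1+m_2\geq 19\), and they described the case of equality.
This leaves open the problem whether the same formula holds for more than two factors.
One cannot argue by induction, because the group need not respect the product structure.
Grouping the factors into two blocks gives, for \(k\) factors of equal dimension, a bound which is quadratic in \(k\), while the expected bound is linear.

Results for many factors are known when the factors are of a special kind.
Circle factors are covered by the work of Burghelea and Schultz \cite{BS} and of Ku and Ku \cite{KK} on products of one-dimensional cohomology classes.
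Watabe \cite{Wat} studied manifolds with a map of degree one to a product of two-spheres.
Saito and Watabe \cite{SW} studied the homotopy type of \((S^1)^r\times(S^2)^s\times(S^3)^t\).
We solve the problem without restrictions on the number, the dimensions or the topology of the factors.

\begin{theorem}[Theorem~\ref{thm:main}]
\label{thm:intro}
  Let \(M\) be a closed smooth manifold which is homotopy equivalent to \(M_1\times\dots\times M_k\), where \(M_i\) is a closed connected manifold of dimension \(m_i\geq 1\).
  If the compact Lie group \(G\) acts smoothly and effectively on \(M\), then
  \begin{equation*}
    \dim G\leq \sum_{i=1}^k\frac{m_i(m_i+1)}{2}.
  \end{equation*}
  If equality holds, then \(G\) acts transitively.
\end{theorem}

We do not classify the transitive actions for which equality holds.

The question whether the natural metric on a given homogeneous space is the most symmetric one goes back to W.-Y.~Hsiang \cite{Hs}.
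For products of spheres we get the following answer.

\begin{cor}[Corollary~\ref{cor:spheres}]
  If each \(M_i\) is \(S^{m_i}\) or \(\R P^{m_i}\), then the product of the round metrics is a most symmetric metric on \(M_1\times\dots\times M_k\).
\end{cor}

To explain the proof, let \(\ell(s)\) be the sum of those \(m_i\) which are larger than \(s\).
Then \(\sum_{s\geq0}\ell(s)=\sum m_i^2\), so it is enough to bound each \(\ell(s)\) from below in terms of \(G\).
Suppose that the orbits of a subgroup have no rational cohomology in degrees \(1,\dots,s\).
Then the cohomology of the factors of dimension at most \(s\) comes from the orbit space, and \(\ell(s)\) is at least the dimension of the orbits.
This use of the orbit map is classical.
It fails for orbits such as projective spaces and Grassmannians.

For these we construct an equivariant principal bundle over \(M\) whose total space has highly connected orbits.
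The product structure allows us to correct the characteristic classes of this bundle, so that they vanish on the product of the small factors and do not change on the orbits.
The resulting estimate (Proposition~\ref{prop:key}) is additive over the simple factors of \(G\).

Our count of dimensions refines that of Mann \cite{Mann}.
The analysis of isotropy groups which contain a large standard subgroup follows W.-C.~Hsiang and W.-Y.~Hsiang \cite{HH}, and the local models which appear are those of the multiaxial actions of Davis \cite{Dav}.
We prove the statements on such actions that we need.

In section~\ref{sec:small} we establish the two cohomological estimates for \(\ell(s)\).
In section~\ref{sec:princ} we bound \(\ell(0)\), \(\ell(1)\) and \(\ell(2)\).
In section~\ref{sec:large} we construct the bundles for those simple factors of \(G\) which are not accounted for by these three numbers.
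In section~\ref{sec:proof} we prove Theorem~\ref{thm:intro}.
An appendix contains the facts on Lie algebras which are used.

\section{The cohomology of the small factors}
\label{sec:small}

All cohomology groups have coefficients in \(\Q\).
For general facts on compact transformation groups we refer to \cite{Br}.

Let \(M\) and \(G\) be as in Theorem~\ref{thm:intro}, and let \(n=\dim M=\sum m_i\).
We may assume that \(G\) is connected.
Replace each non-orientable \(M_i\) by its orientation cover and \(M\) by the corresponding finite cover.
The action lifts to an action of a finite covering group of \(G\).
So from now on all \(M_i\) are oriented, and
\begin{equation*}
  G=T^q\times K,\qquad K=\prod_{j\in I}K_j,
\end{equation*}
acts almost effectively on \(M\), where the \(K_j\) are simple and simply connected.
For \(J\subset I\) we write \(K_J=\prod_{j\in J}K_j\).
Lie algebras are denoted by the corresponding German letters.

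For an integer \(s\geq 0\) put
\begin{equation*}
  \ell(s)=\sum_{m_i>s}m_i,\qquad B_s=\prod_{m_i\leq s}M_i.
\end{equation*}
Then \(\dim B_s=n-\ell(s)\).
The homotopy equivalence gives us a map \(\iota:B_s\rightarrow M\) and projections \(M\rightarrow M_i\).
We call a class in \(H^*(M)\) \emph{\(s\)-small} if it is the pull-back of a homogeneous class of positive degree on some \(M_i\) with \(m_i\leq s\).
The restrictions of the \(s\)-small classes generate \(H^*(B_s)\).
In particular, there is a product \(\omega\) of \(s\)-small classes with
\begin{equation}
  \label{eq:omega}
  \deg\omega=n-\ell(s),\qquad \iota^*\omega\neq 0.
\end{equation}

\begin{lemma}
\label{lem:basic}
  Let \(L\) be a compact connected Lie group which acts smoothly on \(M\).
  If all \(s\)-small classes come from \(H^*(M/L)\), then every \(L\)-orbit has dimension at most \(\ell(s)\).
\end{lemma}
\begin{proof}
  By (\ref{eq:omega}), \(H^{n-\ell(s)}(M/L)\neq0\).
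  The dimension of \(M/L\) is \(n\) minus the largest dimension of an orbit.
\end{proof}

Now let \(\Gamma\) be a compact Lie group with identity component \(\Gamma^0\).
Consider systems \(\xi_1,\dots,\xi_\rho\) of homogeneous classes in \(H^{>0}(B\Gamma)\) such that \(H^*(B\Gamma^0)\) is a finite \(\Q[\xi_1,\dots,\xi_\rho]\)-module.
Let \(\gamma(\Gamma)\) be the least value of \(\sum(\deg\xi_i-1)\) for such a system.
Clearly \(\gamma(\Gamma\times\Gamma')\leq\gamma(\Gamma)+\gamma(\Gamma')\).
Using Pontryagin and Chern classes we get
\begin{equation}
  \label{eq:gamma}
  \gamma(O(a))\leq \tfrac12a(a+1),\qquad \gamma(U(a))\leq a^2,\qquad \gamma(Sp(a))\leq 2a^2+a.
\end{equation}
If \(\Gamma\) has rank one, then an invariant quadratic form shows that \(\gamma(\Gamma)\leq3\).

\begin{lemma}
\label{lem:koszul}
  Let \(\xi_1,\dots,\xi_\rho\) be a system which realises \(\gamma(\Gamma)\), and let \(S\) be a closed subgroup of \(\Gamma\).
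  Then the Koszul complex \(H^*(BS)\otimes\Lambda(e_1,\dots,e_\rho)\), \(de_i=\xi_i|_{BS}\), has no cohomology in degrees larger than \(\gamma(\Gamma)-\dim S\).
\end{lemma}
\begin{proof}
  The module \(H^*(BS)\) is a direct summand of \(H^*(BS^0)\).
  So we may assume that \(S\) is connected.
  Then \(H^*(BS)=\Q[t_1,\dots,t_r]\) with \(\sum(\deg t_i-1)=\dim S\).
  This ring is finite over \(\Q[\xi_1,\dots,\xi_\rho]\), so the cohomology of the complex is finite dimensional.

  Adjoin exterior generators \(f_1,\dots,f_r\) with \(df_i=t_i\), one at a time.
  Multiplication by \(t_i\) annihilates the top cohomology group.
  Hence each step raises the top degree by exactly \(\deg t_i-1\).
  The final complex has the cohomology of \(\Lambda(e_1,\dots,e_\rho)\), whose top degree is \(\gamma(\Gamma)\).
\end{proof}

Let \(P\rightarrow M\) be a smooth \(L\)-equivariant principal \(\Gamma\)-bundle.
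For \(p\in P\) over \(x\in M\), let \(\Gamma_p=\{g\in\Gamma;\ pg\in Lp\}\).
This is the image of the isotropy homomorphism \(L_x\rightarrow\Gamma\) defined by \(p\).
The map \(Lp\rightarrow Lx\) is a principal \(\Gamma_p\)-bundle.

\begin{prop}
\label{prop:key}
  Assume that the following holds for all \(p\in P\).
  \begin{enumerate}
  \item[(a)] \(H^i(Lp)=0\) for \(0<i\leq s\).
  \item[(b)] The characteristic homomorphism \(H^i(B\Gamma_p)\rightarrow H^i(Lx)\) is injective for \(i\leq 2s\).
  \end{enumerate}
  Then \(\ell(s)\geq v-\gamma(\Gamma)\), where \(v\) is the largest dimension of an \(L\)-orbit in \(P\).
\end{prop}
\begin{proof}
  By \cite{Il}, \(P\) is a finite \((L\times\Gamma)\)-CW complex.
  So \(P/L\) is a finite \(\Gamma\)-CW complex.
  Its dimension as a space is \(n+\dim\Gamma-v\), and its isotropy groups are the \(\Gamma_p\).
  Let \(Y=(P/L)\times_\Gamma E\Gamma\), and consider
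  \begin{equation*}
    \pi:M\simeq P\times_\Gamma E\Gamma\rightarrow Y.
  \end{equation*}
  The fibers of this map are \(L\)-orbits in \(P\).
  By (a) and the Leray spectral sequence, \(\pi^*\) is bijective in degrees at most \(s\).
  So each \(s\)-small class \(b\) is of the form \(\pi^*\tilde b\).

  The \(\Gamma\)-orbit of the image of \(p\) defines a subspace \(B\Gamma_p\) of \(Y\).
  We claim that \(\tilde b\) vanishes on it.
  Let \(b\) come from \(M_i\), and let \(e\) be the least integer with \(e\deg b>m_i\).
  Then \(b^e=0\) and \(e\deg b\leq 2m_i\leq 2s\).
  By (b), \(\tilde b^e\) vanishes on \(B\Gamma_p\).
  The ring \(H^*(B\Gamma_p)\) has no non-zero nilpotent elements, and the claim follows.

  Let \(\xi_1,\dots,\xi_\rho\) realise \(\gamma(\Gamma)\), and regard them as classes on \(Y\).
  Each \(\iota^*\pi^*\xi_i\) is a polynomial without constant term in restrictions of \(s\)-small classes.
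  Let \(\lambda_i\) be the difference of \(\xi_i\) and the same polynomial in the classes \(\tilde b\).
  Then
  \begin{equation}
    \label{eq:lambda}
    \iota^*\pi^*\lambda_i=0,\qquad \lambda_i|_{B\Gamma_p}=\xi_i|_{B\Gamma_p}\quad\text{for all }p.
  \end{equation}

  Let \(A(\cdot)\) denote Sullivan's commutative cochain algebra \cite{FHT}, and put
  \begin{equation*}
    \mathcal K=A(Y)\otimes\Lambda(e_1,\dots,e_\rho),
  \end{equation*}
  where \(de_i\) is a cocycle which represents \(\lambda_i\).
  By the first part of (\ref{eq:lambda}), the map \(A(Y)\rightarrow A(B_s)\) extends to \(\mathcal K\).
  The class \(\omega\) of (\ref{eq:omega}) comes from \(Y\).
  Therefore \(H^{n-\ell(s)}(\mathcal K)\neq 0\).

  On the other hand, we may filter \(\mathcal K\) by the equivariant skeleta of \(P/L\).
  By the second part of (\ref{eq:lambda}), the contribution of a cell \(\Gamma/S\times D^d\) is computed by a spectral sequence which starts with the Koszul cohomology of Lemma~\ref{lem:koszul}, shifted by \(d\).
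  Since \(d+\dim\Gamma/S\leq n+\dim\Gamma-v\), it vanishes in degrees larger than
  \begin{equation*}
    d+\gamma(\Gamma)-\dim S\leq n-v+\gamma(\Gamma).
  \end{equation*}
  Hence \(n-\ell(s)\leq n-v+\gamma(\Gamma)\).
\end{proof}

\section{The principal isotropy algebra}
\label{sec:princ}

Let \(H\) be a principal isotropy group of \(G\).
The group \(H\cap T^q\) acts trivially on \(M\), so it is finite.
Thus the Lie algebra of \(H\) projects isomorphically to a subalgebra of \(\fr k\), which we denote by \(\fr h\).
We have
\begin{equation}
  \label{eq:n}
  n\geq\dim G/H=q+\dim\fr k/\fr h.
\end{equation}
The semisimple part \(\fr h^{ss}\) of \(\fr h\) is contained in the Lie algebra of \(H\cap K\), and this in turn is contained in \(\fr h\).

\begin{lemma}
\label{lem:tangent}
  After replacing a given point \(x\in M\) by a point of the same \(K\)-orbit, we have \(\fr h^{ss}\subset\fr k_x\).
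  Moreover, the \(\fr h^{ss}\)-module \(T_xM\) is the sum of \(\fr k/\fr h\) and a trivial module.
\end{lemma}
\begin{proof}
  Choose a point \(y\) of principal type in a linear slice at \(x\).
  After a translation we have \(G_y=H\).
  This group fixes the segment from \(x\) to \(y\), so \(T_xM\cong T_yM\) as \(H\)-modules.
  At \(y\) the slice representation is trivial.
\end{proof}

Let \(\fr p_j\) be the projection of \(\fr h\) to \(\fr k_j\), and let \(z_j\) be the dimension of its center.
For a simple ideal \(\fr d\) of \(\fr h\), let \(\supp\fr d\) be the set of those \(j\) for which \(\fr d\) projects non-trivially to \(\fr k_j\).
The semisimple part of \(\fr p_j\) is isomorphic to the sum of the \(\fr d\) with \(j\in\supp\fr d\).
Let \(d_j\) be the sum of the dimensions of those among them for which \(\#\supp\fr d\geq2\).
Put
\begin{equation*}
  o_j=\dim\fr k_j/\fr p_j+\tfrac12d_j.
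\end{equation*}
We say that \(\fr d\) \emph{crosses} \(J\subset I\) if \(\supp\fr d\) meets both \(J\) and \(I-J\).

\begin{lemma}
\label{lem:orbit}
  For \(J\subset I\) let \(u(J)=\dim\fr k_J/(\fr h\cap\fr k_J)\).
  Then the \(K_J\)-orbits in a principal \(G\)-orbit have dimension at least \(u(J)\), and
  \begin{equation*}
    u(J)\geq\sum_{j\in J}o_j+\frac12\sum_{\fr d\text{ crosses }J}\dim\fr d.
  \end{equation*}
\end{lemma}
\begin{proof}
  The first statement is clear.
  The ideal \(\fr h\cap\fr k_J\) of \(\fr h\) is the sum of the \(\fr d\) with \(\supp\fr d\subset J\) and of a center of dimension at most \(\sum_{j\in J}z_j\).
  In the sum \(\sum_{j\in J}(\dim\fr p_j-\frac12d_j)\), each \(z_j\) is counted once.
  Each \(\fr d\) with \(\supp\fr d\subset J\) is counted with weight at least one, and each \(\fr d\) which crosses \(J\) with weight at least one half.
\end{proof}

Let \(J_1\) be the set of those \(j\) for which there is a \(\fr d\) with \(\supp\fr d=\{j\}\).
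We call \(j\) \emph{full} if \(\fr p_j=\fr k_j\).
Then there is exactly one \(\fr d\) with \(j\in\supp\fr d\).
Since \(K_j\) acts non-trivially, a full index does not belong to \(J_1\).

We call \(\fr d\) \emph{closed} if each index in \(\supp\fr d\) is full or belongs to \(J_1\).
Let \(J'\) be the union of the supports of the closed ideals, and let \(J''=I-J'\).
Then \(J_1\subset J'\).
If \(\fr d\) is not closed, then \(\supp\fr d\cap J'\subset J_1\), and \(\supp\fr d\cap J''\) contains an index which is not full.
Put \(\mu(\fr d)=\#(\supp\fr d\cap J'')\).
So \(\mu(\fr d)=0\) if and only if \(\fr d\) is closed.

Let \(\fr h''\) be the projection of \(\fr h\) to \(\fr k_{J''}\).
Let \(D\) be the connected subgroup of \(K_{J''}\) whose Lie algebra is the semisimple part of \(\fr h''\).
Finally put \(L=K_{J'}\times D\).

\begin{lemma}
\label{lem:two}
  All \(2\)-small classes come from \(H^*(M/L)\).
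\end{lemma}
\begin{proof}
  Because \(L\) is semisimple, its orbits have vanishing \(H^1\).
  By the Leray spectral sequence, all of \(H^1(M)\) comes from \(M/L\), and a class in \(H^2(M)\) comes from \(M/L\) if it vanishes on all orbits.

  Let \(y\in H^2(M)\) be \(2\)-small.
  Then \(y^2=0\).
  Since \(BK\) is \(3\)-connected, \(y\) lifts to a class \(\tilde y\in H^2_K(M)\), and \(\tilde y^2\) is the image of a class \(Q\in H^4(BK)\).
  We regard \(Q\) as an invariant quadratic form on \(\fr k\).
  The restriction of \(\tilde y\) to \(BK_x\) is an invariant linear form \(\chi_x\) on \(\fr k_x\) with \(\chi_x^2=Q|_{\fr k_x}\).
  It is sufficient to show that \(\chi_x\) vanishes on the center of \(\fr l_x\).

  Since \(\chi_x\) vanishes on semisimple subalgebras, \(Q\) vanishes on \(\fr h^{ss}\).
  On each \(\fr k_j\), \(Q\) is a multiple of the Killing form.
  Hence \(Q\) vanishes on \(\fr k_{J_1}\).
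  The support of a non-closed ideal lies in \(J_1\cup J''\).
  So \(Q\) also vanishes on the Lie algebra of \(D\).
  Therefore \(Q|_{\fr l}\) only depends on the components in the \(\fr k_j\) with \(j\in J'\) full.

  For such a \(j\), the algebra \(\fr l_x\) contains a conjugate of the closed ideal which projects onto \(\fr k_j\).
  Thus the center of \(\fr l_x\) projects trivially to \(\fr k_j\).
  So \(\chi_x^2=Q=0\) on this center.
\end{proof}

\begin{prop}
\label{prop:low}
  We have
  \begin{equation*}
    n+\ell(0)+\ell(1)+\ell(2)\geq 2q+2\dim K_{J''}+4\sum_{j\in J'}o_j.
  \end{equation*}
  If equality holds, then \(G\) acts transitively.
\end{prop}
\begin{proof}
  Put \(u'=u(J')\) and \(u''=\dim\fr k_{J''}/\fr h''\).
  Then \(\dim\fr k/\fr h=u'+u''\).
  By (\ref{eq:n}),
  \begin{equation*}
    n=\ell(0)\geq q+u'+u'',
  \end{equation*}
  with equality only if \(G\) is transitive.
  Since \(K\) is semisimple, all of \(H^1(M)\) comes from \(M/K\).
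  So Lemma~\ref{lem:basic} gives \(\ell(1)\geq u'+u''\).

  A principal \(K\)-orbit maps equivariantly onto \(K_{J''}/H''\), where \(H''\) is the projection of \(H\).
  The \(K_{J'}\)-orbits lie in the fibers of this map.
  The group \(D\) fixes the base point of \(K_{J''}/H''\).
  Its representation on the tangent space contains the sum of the adjoint representations of the \(\fr d\) with \(\mu(\fr d)\geq2\).
  So Lemmas~\ref{lem:basic} and~\ref{lem:two} give
  \begin{equation*}
    \ell(2)\geq u'+\sum_{\mu(\fr d)\geq2}(\dim\fr d-\rank\fr d).
  \end{equation*}

  An ideal with \(\mu(\fr d)=1\) crosses \(J'\), because \(J''\cap J_1=\emptyset\).
  We add the estimates and apply Lemma~\ref{lem:orbit} to the term \(4u'\).
  Then it remains to show that
  \begin{equation}
    \label{eq:rest}
    \dim\fr k_{J''}+2\sum_{\mu(\fr d)=1}\dim\fr d+\sum_{\mu(\fr d)\geq2}(\dim\fr d-\rank\fr d)\geq3\dim\fr h''.
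  \end{equation}
  If \(j\) is not full, then a maximal abelian subalgebra of \(\fr p_j\) acts faithfully on \(\fr k_j/\fr p_j\).
  So \(\dim\fr k_j\geq\dim\fr p_j+2\rank\fr p_j\).
  The support of each non-closed ideal contains such an index \(j\in J''\).
  Therefore
  \begin{equation*}
    \dim\fr k_{J''}\geq3\sum_{j\in J''}z_j+\sum_{\mu(\fr d)\geq1}\bigl(\mu(\fr d)\dim\fr d+2\rank\fr d\bigr).
  \end{equation*}
  Since \(\dim\fr h''\leq\sum_{j\in J''}z_j+\sum_{\mu(\fr d)\geq1}\dim\fr d\), this implies (\ref{eq:rest}).
\end{proof}

\section{Large factors}
\label{sec:large}

Proposition~\ref{prop:low} accounts for all factors except the following ones.

\begin{definition}
  An index \(j\in I\) is called \emph{large} if \(\dim K_j>2o_j\), that is, if \(\dim\fr p_j-\frac12d_j>\frac12\dim\fr k_j\).
\end{definition}

A large index is not full.
By Lemma~\ref{lem:list}, \(\fr p_j\) has an ideal \(\fr c_j\) such that \((\fr k_j,\fr c_j)\) is one of the pairs \((\fr k,\fr c)\) in Table~\ref{tab}.
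We fix such an ideal and call it the \emph{core}.
In the table, \(\fr n\) is the normalizer of \(\fr c\) in \(\fr k\).
The last two columns define numbers \(s_j\geq3\) and \(c_j\).

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|}
type & \(\fr k\) & \(\fr c\) & range & \(\dim\fr k/\fr n\) & \(s\) & \(c\)\\\hline\hline
I & \(\fr{so}(r+1)\) & \(\fr{so}(r)\) & \(r\geq6\) & \(r\) & \(r-1\) & \(r\)\\
 & \(\fr{sp}(2b)\) & \(\fr{sp}(b)\oplus\fr{sp}(b)\) & \(b\geq1\) & \(4b^2\) & \(3\) & \(4b^2\)\\
 & \(\fr{su}(2b)\) & \(\fr{sp}(b)\) & \(b\geq2\) & \(2b^2-b-1\) & \(4\) & \(2b^2-b-1\)\\
 & \(\fr{so}(7)\) & \(\fr g_2\) & & \(7\) & \(4\) & \(7\)\\
 & \(\fr{so}(9)\) & \(\fr{spin}(7)\) & & \(15\) & \(3\) & \(15\)\\
 & \(\fr g_2\) & \(\fr{su}(3)\) & & \(6\) & \(3\) & \(6\)\\
 & \(\fr f_4\) & \(\fr{so}(8)\) & & \(24\) & \(3\) & \(24\)\\
 & \(\fr f_4\) & \(\fr{so}(9)\) & & \(16\) & \(5\) & \(16\)\\
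 & \(\fr e_6\) & \(\fr f_4\) & & \(26\) & \(4\) & \(26\)\\\hline
II & \(\fr{so}(2b)\) & \(\fr{su}(b)\) & \(b\geq5\) & \(b^2-b\) & \(3\) & \(b^2-b-2\)\\
 & \(\fr e_6\) & \(\fr{so}(10)\) & & \(32\) & \(3\) & \(30\)\\
 & \(\fr e_7\) & \(\fr e_6\) & & \(54\) & \(3\) & \(52\)\\
 & \(\fr e_7\) & \(\fr{so}(12)\) & & \(64\) & \(3\) & \(64\)\\
 & \(\fr e_8\) & \(\fr e_7\) & & \(112\) & \(3\) & \(112\)\\\hline
III & \(\fr{so}(r+a)\) & \(\fr{so}(r)\) & \(a\geq2\), \((*)\) & \(ar\) & \(\lceil r/2\rceil\) & \(a(r-1)\)\\
 & \(\fr{su}(r+a)\) & \(\fr{su}(r)\) & \(r-2\geq a\geq1\) & \(2ar\) & \(r\) & \(2ar\)\\
 & \(\fr{sp}(r+a)\) & \(\fr{sp}(r)\) & \(r>a\geq1\) & \(4ar\) & \(2r+1\) & \(4ar\)\\
\end{tabular}
\end{center}
\caption{The cores. Condition \((*)\) means \(r>a\) and \((r-a)^2>r+a\); it implies \(r\geq5\).}
\label{tab}
\end{table}

In type I the centralizer of \(\fr c\) is zero.
In type II it has rank one.
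In type III the core is a standard block.
For \(\F=\R,\C,\Hq\) and an \(\F\)-subspace \(W\) of \(\F^{r+a}\), we write \(\fr s(W)\) for the block \(\fr{so}(W)\), \(\fr{su}(W)\) or \(\fr{sp}(W)\), respectively.

\begin{lemma}
\label{lem:core}
  Let \(j\) be large.
  Then \(\fr c_j\) is an ideal of \(\fr h^{ss}\).
  In particular \(j\in J_1\).
  Moreover,
  \begin{equation}
    \label{eq:numbers}
    2\dim K_j\leq 4o_j+(s_j-2)c_j.
  \end{equation}
\end{lemma}
\begin{proof}
  Let \(\fr c'\) be a simple ideal of \(\fr c_j\), and let \(\fr z\) be its centralizer in \(\fr k_j\).
  In all cases \(\fr n=\fr c'\oplus\fr z\) and \(\dim\fr z\leq\dim\fr k_j/\fr n\).
  If \(\fr c'\) is not contained in \(\fr h\), then \(d_j\geq\dim\fr c'\), and
  \begin{equation*}
    \dim\fr p_j-\tfrac12d_j\leq\tfrac12\dim\fr c'+\dim\fr z\leq\tfrac12\dim\fr k_j.
  \end{equation*}
  This is impossible because \(j\) is large.

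  Since \(o_j\geq\dim\fr k_j/\fr n\), it is sufficient for (\ref{eq:numbers}) that \(2\dim\fr k-4\dim\fr k/\fr n\leq(s-2)c\).
  In types I and II this is read off from the table.
  In the three cases of type III it follows from
  \begin{align*}
    (r-a)^2-(r+a)&\leq r^2-5r+2\leq(r-4)(r-1),\\
    2(r-a)^2-2&\leq2r(r-2),\\
    4(r-a)^2+2(r+a)&\leq4(r-1)^2+4r\leq4r(2r-1).\qedhere
  \end{align*}
\end{proof}

By Lemma~\ref{lem:tangent}, the isotropy algebra \(\fr k_{j,x}\) of \(K_j\) at any point \(x\) contains a conjugate of \(\fr c_j\).
We will define a subalgebra \(\fr c_{j,x}\) of \(\fr k_{j,x}\), which is the ideal generated by this conjugate.
We will also define a \(K\)-equivariant principal \(\Gamma_j\)-bundle \(P_j\rightarrow M\) with
\begin{equation}
  \label{eq:cost}
  \dim\fr k_j/\fr c_j-\gamma(\Gamma_j)\geq c_j
\end{equation}
and with the following two properties.
\begin{enumerate}
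\item[(P1)] If an element of \(\fr k_x\) acts trivially on the fiber of \(P_j\) over \(x\), then its component in \(\fr k_j\) lies in \(\fr c_{j,x}\).
\item[(P2)] For every large \(i\), the algebra \(\fr c_{i,x}\) acts trivially on this fiber.
\end{enumerate}
It is sufficient to construct continuous bundles.
Indeed, they are induced from smooth bundles by equivariant maps, and these are homotopic to smooth equivariant maps \cite{Was}.

\subsection{The case of type I}

Here we put \(\fr c_{j,x}=\fr k_{j,x}\), \(\Gamma_j=\{1\}\) and \(P_j=M\).
The ideal generated by the core in \(\fr k_{j,x}\) is also an ideal in the projection of \(\fr k_x\) to \(\fr k_j\).
A complementary ideal centralizes the core, so it is zero.
Hence the core generates \(\fr k_{j,x}\) as an ideal, and
\begin{equation}
  \label{eq:split}
  \text{the projection of }\fr k_x\text{ to }\fr k_j\text{ is }\fr k_{j,x}.
\end{equation}
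This gives (P1). Property (P2) and (\ref{eq:cost}) are trivial.

\subsection{The case of type II}

Let \(C\subset K_j\) be the connected subgroup with Lie algebra \(\fr c=\fr c_j\), and let \(N\) be its normalizer.
In all five cases \((\fr k_j,\fr n)\) is a symmetric pair.
The real \(\fr c\)-module \(\fr m=\fr k_j/\fr n\) is irreducible and does not occur in \(\fr n\).
Therefore a subalgebra which contains \(\fr c\) is contained in \(\fr n\) or is equal to \(\fr k_j\).

\begin{lemma}
  \(K_j\) has no fixed point in \(M\).
\end{lemma}
\begin{proof}
  Let \(x\) be a fixed point.
  By Lemma~\ref{lem:tangent}, the \(\fr c\)-module \(T_xM\) is the sum of \(\fr m\) and a trivial module.
  Let \(h\) be a coroot of \(\fr c\); it is also a coroot of \(\fr k_j\).
  The trace of \(h^2\) on \(\fr m\otimes\C\) is four times the difference of the Coxeter numbers of \(\fr k_j\) and \(\fr c\).
  In the order of the table, it is \(4(b-2)\), \(16\), \(24\), \(32\), \(48\).
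  This is less than the trace on the adjoint representation of \(\fr k_j\).

  By the table of indices in \cite{Dy1}, the only non-trivial irreducible complex representations with smaller trace than the adjoint one are the following:
  the vector representation of \(\fr{so}(2b)\), the half-spin representations for \(b=5,6,7\), and the representations of dimensions \(27\) and \(56\) of \(\fr e_6\) and \(\fr e_7\).
  The vector representation does not occur in \(T_xM\), because its restriction to \(\fr{su}(b)\) is not \(\fr m\).
  The others are not of real type.
  So each would occur together with its dual, and would contribute \(2^{b-1}\), \(24\) or \(48\), respectively.
  These numbers are too large.
  Hence \(K_j\) acts trivially on \(T_xM\), which is a contradiction.
\end{proof}

It follows that \(\fr k_{j,x}\) contains exactly one conjugate \(\operatorname{Ad}(g)\fr c\) of \(\fr c\), and that this is an ideal.
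We denote it by \(\fr c_{j,x}\).
The map \(M\rightarrow K_j/N\), \(x\mapsto gN\), has a closed graph, so it is continuous.
It is \(K\)-equivariant, where the other factors of \(K\) act trivially on \(K_j/N\).

Let \(\Gamma_j=N/C\), and let \(P_j\) be the pull-back of \(K_j/C\rightarrow K_j/N\).
Then (P1) and (P2) are clear.
Since \(\Gamma_j\) has rank one, \(\gamma(\Gamma_j)\leq3\).
This gives (\ref{eq:cost}).

\subsection{The case of type III}

By Lemma~\ref{lem:block}, there is a unique maximal subspace \(W_x\subset\F^{r+a}\) with \(\dim W_x\geq r\) and \(\fr s(W_x)\subset\fr k_{j,x}\).
By uniqueness it is invariant under \(K_x\), where \(K\) acts on \(\F^{r+a}\) through \(K_j\).
Put \(\fr c_{j,x}=\fr s(W_x)\).
This is a simple ideal of \(\fr k_{j,x}\).

\begin{lemma}
\label{lem:standard}
  The \(\fr s(W_x)\)-module \(T_xM\) is the sum of \(a\) copies of \(W_x\) and a trivial module.
\end{lemma}
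\begin{proof}
  By Lemma~\ref{lem:tangent}, the corresponding statement holds for \(\fr s(W)\), where \(W\) is some \(r\)-dimensional subspace of \(W_x\).
  So the claim follows from Lemma~\ref{lem:weights}, unless \(\fr k_j=\fr{su}(4)\), \(x\) is fixed by \(K_j\), and \(T_xM\) contains the representation \(\R^6\).
  In that case no non-zero vector of \(\R^6\) is fixed by a conjugate of \(\fr{su}(3)\).
  But every point near \(x\) is fixed by such a conjugate.
  So this case does not occur.
\end{proof}

Let
\begin{equation*}
  E_x=\Hom_{\fr s(W_x)}(W_x,T_xM)
\end{equation*}
be the space of real linear equivariant maps.
Scalar multiplication in \(W_x\) makes it an \(\F\)-vector space of dimension \(a\), on which \(K_x\) acts linearly.
If \(W\subset W_x\) has dimension at least \(r\), then restriction is an isomorphism
\begin{equation}
  \label{eq:restrict}
  E_x\rightarrow\Hom_{\fr s(W)}(W,T_xM).
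\end{equation}

\begin{lemma}
  The \(E_x\) are the fibers of a \(K\)-equivariant \(\F\)-vector bundle \(E\) over \(M\).
\end{lemma}
\begin{proof}
  Let \(U=K\times_{K_x}V\) be a linear tube around \(Kx\).
  Fix an equivariant isomorphism \(TU\cong K\times_{K_x}(V\times T_xM)\).
  For \(y\in V\) we have \(K_y\subset K_x\), so \(W_y\subset W_x\).
  By (\ref{eq:restrict}), we get isomorphisms \(E_x\rightarrow E_y\).
  They identify \(E|_U\) with the vector bundle \(K\times_{K_x}(V\times E_x)\).

  We have to show that the transition maps between these charts are continuous.
  Let \(\hat M\) be the set of pairs \((y,W)\) with \(y\in M\), \(\dim W=r\) and \(\fr s(W)\subset\fr k_{j,y}\).
  This is a closed subset of the product of \(M\) and a Grassmannian, and it maps onto \(M\).
  After pulling back to \(\hat M\), each chart becomes a continuous embedding into the bundle with fibers \(\Hom(W,T_yM)\).
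  Its image is \(\Hom_{\fr s(W)}(W,T_yM)\), independently of the chart.
  So the transition maps become continuous on \(\hat M\).
  The map \(\hat M\rightarrow M\) is closed and surjective.
  Hence they are continuous on \(M\).
\end{proof}

Let \(P_j\) be the bundle of orthonormal frames of \(E\) with respect to an invariant metric.
Then \(\Gamma_j\) is \(O(a)\), \(U(a)\) or \(Sp(a)\), and (\ref{eq:cost}) follows from (\ref{eq:gamma}).

We verify (P1).
The tangent space of \(K_jx\) contains \(\Hom_\F(W_x^\perp,W_x)\).
This gives a subspace of \(E_x\) which is isomorphic to the dual of \(W_x^\perp\) as a \(\fr k_x\)-module.
So an element of \(\fr k_x\) which acts trivially on \(E_x\) acts trivially on \(W_x^\perp\).
Its component in \(\fr k_j\) therefore lies in \(\fr s(W_x)\).

For \(i=j\), (P2) holds by the definition of \(E_x\).
Let \(i\neq j\).
By equivariance we may assume that \(x\) is as in Lemma~\ref{lem:tangent}.
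Then \(\fr c_i\) acts trivially on all non-trivial irreducible \(\fr c_j\)-submodules of \(T_xM\).
By (\ref{eq:restrict}), it acts trivially on \(E_x\).
So the same holds for the ideal \(\fr c_{i,x}\) which it generates.

\subsection{The orbits in $P_j$}

Let \(C_{j,x}\subset K_j\) be the connected subgroup with Lie algebra \(\fr c_{j,x}\).

\begin{lemma}
\label{lem:connected}
  We have \(H^i(K_j/C_{j,x})=0\) for \(0<i\leq s_j\).
  In types II and III this holds for \(0<i<2s_j\).
\end{lemma}
\begin{proof}
  In type I the algebra \(\fr c_{j,x}\) is semisimple and non-zero.
  Since \(K_j\) is simple, \(K_j/C_{j,x}\) is rationally \(3\)-connected.
  In the cases with \(s_j>3\) the core is a maximal subalgebra.
  So this space is a point or one of
  \begin{equation*}
    S^r,\quad SU(2b)/Sp(b),\quad S^7,\quad F_4/\mathrm{Spin}(9),\quad E_6/F_4.
  \end{equation*}
  Their reduced cohomology starts in degrees \(r,5,7,8,9\), respectively.

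  In type II the core is simple and \(\pi_5(K_j)\otimes\Q=0\).
  So \(K_j/C_{j,x}\) is rationally \(5\)-connected.

  In type III the space is the Stiefel manifold of \(a'\)-frames in \(\F^{r+a}\), where \(0\leq a'\leq a\).
  For \(\F=\C\) it is \(2r\)-connected, and for \(\F=\Hq\) it is \((4r+2)\)-connected.
  For \(\F=\R\) it is \((r-1)\)-connected, and it is \(r\)-connected if \(a'<a\).
  If \(a'=a\geq2\) and \(r\) is odd, then its \(r\)-th homotopy group is finite.
\end{proof}

\section{The degree of symmetry}
\label{sec:proof}

\begin{prop}
\label{prop:high}
  Let \(s\geq3\), and let \(J\) be the set of large indices \(j\) with \(s_j\geq s\).
  Then \(\ell(s)\geq\sum_{j\in J}c_j\).
\end{prop}
\begin{proof}
  We apply Proposition~\ref{prop:key} to \(L=K_J\) and to the fiber product \(P\) of the \(P_j\), \(j\in J\), over \(M\).
  Its structure group is \(\Gamma=\prod_{j\in J}\Gamma_j\).
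  Let \(p\in P\) lie over \(x\).
  By (P1) and (P2),
  \begin{equation}
    \label{eq:isotropy}
    \fr l_p=\bigoplus_{j\in J}\fr c_{j,x}.
  \end{equation}
  So \(Lp\) is finitely covered by \(\prod K_j/C_{j,x}\).
  Condition (a) follows from Lemma~\ref{lem:connected}.

  Let \(L'\) be the product of the factors of \(L\) of types II and III, and let \(R\) be the identity component of \(L'_x\).
  By (\ref{eq:split}) and (P2), \(R\) maps onto \(\Gamma_p^0\).
  The resulting map \(L'/R\rightarrow B\Gamma_p^0\) has homotopy fiber \(L'/\ker(R\rightarrow\Gamma)\).
  By (\ref{eq:isotropy}), this fiber is finitely covered by the product of the \(K_j/C_{j,x}\) of types II and III.
  So its cohomology vanishes in degrees \(0<i<2s\).
  Hence the composite
  \begin{equation*}
    H^i(B\Gamma_p)\rightarrow H^i(B\Gamma_p^0)\rightarrow H^i(L'/R)
  \end{equation*}
  is injective for \(i\leq2s\).
  It factors through \(H^i(Lx)\).
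  This proves (b).

  If \(G_x=H\), then \(\fr c_j\subset\fr k_{j,x}\subset\fr p_j\), so that \(\fr c_{j,x}=\fr c_j\).
  Therefore \(v\geq\sum_{j\in J}\dim\fr k_j/\fr c_j\).
  Now (\ref{eq:cost}) gives \(v-\gamma(\Gamma)\geq\sum_{j\in J}c_j\).
\end{proof}

\begin{theorem}
\label{thm:main}
  We have \(2\dim G\leq\sum_{i=1}^km_i(m_i+1)\).
  If equality holds, then \(G\) acts transitively on \(M\).
\end{theorem}
\begin{proof}
  The number \(m_i\) occurs in \(\ell(s)\) for exactly \(m_i\) values of \(s\geq0\).
  Therefore
  \begin{equation*}
    \sum_{i=1}^km_i(m_i+1)=n+\sum_{s\geq0}\ell(s).
  \end{equation*}
  By Propositions~\ref{prop:low} and~\ref{prop:high}, the right hand side is at least
  \begin{equation*}
    2q+2\dim K_{J''}+4\sum_{j\in J'}o_j+\sum_{j\text{ large}}(s_j-2)c_j.
  \end{equation*}
  If \(j\in J'\) is not large, then \(4o_j\geq2\dim K_j\).
  All large indices belong to \(J'\) and satisfy (\ref{eq:numbers}).
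  So the last expression is at least \(2q+2\dim K=2\dim G\).

  If equality holds, then it also holds in Proposition~\ref{prop:low}.
  Hence the action is transitive.
\end{proof}

\begin{cor}
\label{cor:spheres}
  If each \(M_i\) is \(S^{m_i}\) or \(\R P^{m_i}\), then
  \begin{equation*}
    N(M_1\times\dots\times M_k)=\sum_{i=1}^k\frac{m_i(m_i+1)}{2}.
  \end{equation*}
  A closed smooth manifold of the same homotopy type has strictly smaller degree of symmetry, unless it is a homogeneous space.
\end{cor}
\begin{proof}
  The group \(\prod SO(m_i+1)\) acts almost effectively on the product.
  So both statements follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
  It is not sufficient to assume that \(M\) has a map of non-zero degree to \(\prod S^{m_i}\).
  Let \(M=\C P^k\times T^k\), let \(x\) generate \(H^2(\C P^k)\), and let \(\theta_1,\dots,\theta_k\) be a basis of \(H^1(T^k)\).
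  Suitable multiples of the classes \(\theta_ix\) define a map \(M\rightarrow(S^3)^k\) of non-zero degree.
  But \(N(M)\geq k^2+3k\), and this exceeds \(6k\) for \(k>3\).
\end{remark}

\appendix

\section{Lie algebras}

We use two consequences of Dynkin's classification of maximal subalgebras.

First, let \(\fr q\) be a proper subalgebra of \(\fr s(\F^w)\) which acts irreducibly over \(\F\), where \(w\geq5\) if \(\F=\R\).
By \cite{Dy2}, we have \(2\dim\fr q\leq\dim\fr s(\F^w)\) except for
\begin{equation}
  \label{eq:irreducible}
  \fr{su}(b),\ \fr u(b)\subset\fr{so}(2b),\quad \fr{sp}(b)\subset\fr{su}(2b),\quad \fr g_2\subset\fr{so}(7),\quad \fr{spin}(7)\subset\fr{so}(8).
\end{equation}
To check this, recall that the maximal irreducible subalgebras are the standard inclusions of classical algebras, tensor products, and simple algebras in non-standard representations.
In the last case the dimension of the algebra is less than three times that of the complex irreducible representation.
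This leaves only \(w\leq12\) to be inspected.

Second, by \cite{Dy1}, the maximal subalgebras of more than half the dimension in the exceptional algebras are
\begin{equation}
  \label{eq:exceptional}
  \begin{gathered}
  \fr{su}(3)\subset\fr g_2,\qquad \fr{so}(9)\subset\fr f_4,\qquad \fr f_4,\ \fr{so}(10)\oplus\R\subset\fr e_6,\\
  \fr e_6\oplus\R,\ \fr{so}(12)\oplus\fr{su}(2)\subset\fr e_7,\qquad \fr e_7\oplus\fr{su}(2)\subset\fr e_8.
  \end{gathered}
\end{equation}

\begin{lemma}
\label{lem:list}
  Let \(\fr k\) be a compact simple Lie algebra and \(\fr p\) a proper subalgebra with \(2\dim\fr p>\dim\fr k\).
  Then \(\fr p\) has an ideal \(\fr c\) such that \((\fr k,\fr c)\) is isomorphic to a pair in Table~\ref{tab}.
\end{lemma}
\begin{proof}
  Let \(\fr k\) be exceptional.
  Then \(\fr p\) lies in one of the subalgebras (\ref{eq:exceptional}).
  Proper subalgebras of \(\fr{su}(3)\), \(\fr f_4\), \(\fr{so}(10)\), \(\fr e_6\), \(\fr{so}(12)\), \(\fr e_7\) have dimension at most \(4\), \(36\), \(36\), \(52\), \(55\), \(79\), respectively.
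  The only proper subalgebra of \(\fr{so}(9)\) of dimension larger than \(26\) is \(\fr{so}(8)\).
  So either \((\fr k,\fr p)=(\fr f_4,\fr{so}(8))\), or \(\fr p\) contains the largest simple ideal of the maximal subalgebra.

  Now let \(\fr k=\fr s(\F^t)\), where we may assume that \(t\geq7\) for \(\F=\R\) and \(t\geq2\) otherwise.
  Decompose \(\F^t\) into irreducible \(\fr p\)-modules of dimensions \(w_i\), and let \(W\) be a summand of the largest dimension \(w\).

  Assume that \(w\leq t/2\).
  Then \(\sum w_i^2\leq t^2/2\), which implies \(2\dim\fr p\leq\dim\fr k\) for \(\F=\R,\C\).
  For \(\F=\Hq\) we have \(\dim\fr p\leq2\sum w_i^2+t\).
  This forces \(t=2b\) and \(\fr p\subset\fr{sp}(b)\oplus\fr{sp}(b)\).
  The dimension of the latter algebra exceeds \(\frac12\dim\fr k\) by \(b\), and its proper subalgebras have codimension at least \(b\).
  So \(\fr p\) is equal to it.

  Assume that \(w>t/2\), and put \(a=t-w\).
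  The normalizer of \(\fr s(W)\) contains \(\fr p\).
  Comparing dimensions, we get \((w-a)^2>t\) for \(\F=\R\), and \(w-a\geq2\) for \(\F=\C\).
  In particular \(w\geq5\) for \(\F=\R\).
  Suppose that the algebra by which \(\fr p\) acts on \(W\) contains \(\fr s(W)\).
  Then \(a\geq1\), and the corresponding simple ideal of \(\fr p\) is too large to act non-trivially on \(W^\perp\).
  So \(\fr s(W)\) is an ideal of \(\fr p\), and we are in the first line of the table or in type III.

  Otherwise we use (\ref{eq:irreducible}).
  If \(a=0\), we get the pairs listed there.
  Those with \(\fr k=\fr{so}(8)\) are equivalent to standard blocks by triality.
  If \(a\geq1\), then, apart from the cases of \(\fr g_2\) and \(\fr{spin}(7)\), \(\dim\fr p\) is at most
  \begin{equation*}
    \tfrac14w^2+\tfrac12a(a-1),\qquad \tfrac12w(w+1)+a^2,\qquad w^2+\tfrac12w+2a^2+a
  \end{equation*}
  for \(\F=\R,\C,\Hq\), respectively.
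  Since \(1\leq a<w\), each of these numbers is at most \(\frac12\dim\fr k\).
  For \(\fr g_2\) and \(\fr{spin}(7)\), the dimension is at most \(14+\frac12a(a-1)\) and \(21+\frac12a(a-1)\).
  This leaves only \(\fr{spin}(7)\subset\fr{so}(9)\).
\end{proof}

In the remaining two lemmas we assume that \(r>a\), and that \(r\geq5\), \(r\geq3\), \(r\geq2\) for \(\F=\R,\C,\Hq\), respectively.

\begin{lemma}
\label{lem:block}
  Let \(\fr l\subset\fr s(\F^{r+a})\) be a subalgebra which contains \(\fr s(W_0)\) for some subspace \(W_0\) of dimension \(r\).
  Then there is a unique maximal subspace \(W\) with \(\dim W\geq r\) and \(\fr s(W)\subset\fr l\).
  It is invariant under \(\fr l\).
\end{lemma}
\begin{proof}
  Let \(W\) be maximal with these properties, and let \(\fr n\) be the normalizer of \(\fr s(W)\).
  As an \(\fr s(W)\)-module,
  \begin{equation*}
    \fr s(\F^{r+a})=\fr n\oplus\Hom_\F(W^\perp,W),
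  \end{equation*}
  and the two summands have no irreducible submodule in common.
  So \(\fr l\) is the sum of \(\fr l\cap\fr n\) and a submodule of the second summand.
  The latter is of the form \(\Hom_\F(A,W)\) for a subspace \(A\) of \(W^\perp\).
  Together with \(\fr s(W)\) it generates \(\fr s(W\oplus A)\).
  Hence \(A=0\), and \(\fr l\) preserves \(W\).

  Now let \(\fr s(W')\subset\fr l\) with \(\dim W'\geq r\).
  Then \(\fr s(W')\) preserves \(W\) and \(W^\perp\).
  So \(W'\) is contained in one of these spaces.
  Since \(\dim W^\perp\leq a<r\), it is contained in \(W\).
\end{proof}

\begin{lemma}
\label{lem:weights}
  Let \(W\subset W'\subset\F^{r+a}\) with \(\dim W=r\).
  Let \(V\) be a real \(\fr s(W')\)-module whose restriction to \(\fr s(W)\) is a sum of copies of \(W\) and a trivial module.
  Then every non-trivial irreducible summand of \(V\) is isomorphic to \(W'\), or \(\F=\C\), \(r=3\), \(\dim W'\geq4\).
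  If \(\F=\C\), \(r=3\) and \(\dim W'=4\), then the only other possible summand is \(\R^6\).
\end{lemma}
\begin{proof}
  We write the weights of \(V\otimes\C\) in the standard coordinates \(e_i\).
  The set of weights is invariant under permutations of the coordinates, and each weight restricts to \(0\) or to some \(\pm e_i\) on \(\fr s(W)\).

  For \(\F=\R,\Hq\), the algebra \(\fr s(W)\) has rank at least two.
  So any two coordinates of a weight are \((0,0)\), \((\pm1,0)\) or \((0,\pm1)\).
  Hence the weight is \(0\) or \(\pm e_i\).

  For \(\F=\C\), any two coordinates differ by at most one.
  So every highest weight is of the form \(e_1+\dots+e_m\).
  If \(r\geq4\), then the values \(2\leq m\leq\dim W'-2\) are excluded, because \(e_1+e_2\) is not a weight of \(W\) or its dual.
  If \(r=3\) and \(\dim W'=4\), then \(m=2\) gives \(\R^6\).
\end{proof}

\end{document}
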